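# Both single-letter bounds for pattern recognition are loose: new bounds and the true Gaussian overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Westover and O'Sullivan gave an inner and an outer bound on the rate region of pattern recognition from compressed data. We show that neither is tight, even with time sharing and arbitrary auxiliary variables. We prove a new inner bound for general sources and a new outer bound for Gaussian sources. For Gaussian sources with correlation $\cos\theta\to1$, the new bounds determine the least excess of the description rates over the recognition rate within an absolute constant factor. At a fixed recognition rate this excess has order $\theta\sqrt{\log(1/\theta)}$. The old inner bound gives order $\theta\log(1/\theta)$, and the old outer bound gives $O(\theta)$. Both old bounds also fail to be tight on finite alphabets.

## 1. The problem and previous results

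Logarithms are natural and rates are nonnegative.

Fix a source $(X,Y)$. Draw $\lceil e^{nR_c}\rceil$ independent patterns from $P_X^n$, and store each separately using $nR_x$ nats. A uniformly chosen pattern is observed through $P_{Y|X}^n$, and the observation is compressed to $nR_y$ nats. From all the compressed data, a classifier must identify the pattern with vanishing error probability. Let $\mathcal R$ be the closure of the set of achievable triples $(R_x,R_y,R_c)$.

It is known [1, 2] that $\mathcal R$ is the closure of the set of triples satisfying

$$
nR_x\ge H(f(X^n)),\quad nR_y\ge H(g(Y^n)),\quad nR_c\le I(f(X^n);g(Y^n)) \tag{1}
$$

for some $n$ and some finite-valued $f,g$. This also holds for real-valued sources: the converse is Fano's inequality, and achievability is the coding theorem of [1] for the finite source $(f(X^n),g(Y^n))$. By concatenation, $\mathcal R$ is convex.

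Let $\mathcal R_k$ be the closed convex hull of the triples satisfying

$$
kR_x\ge I(U;X^k),\quad kR_y\ge I(V;Y^k),\quad kR_c\le I(U;V)
$$

for some Markov chain $U-X^k-Y^k-V$. Let $\mathcal R_{\rm out}$ be the closure of the set of triples satisfying

$$
R_x\ge I(U;X),\quad R_y\ge I(V;Y),\quad R_c\le I(U;X)+I(V;Y)-I(UV;XY)
$$

for some $U,V$ with $U-X-Y$ and $X-Y-V$. We take $U,V$ finite-valued. General auxiliaries with finite mutual informations give the same regions, by quantization.

The main theorems of Westover and O'Sullivan [1], together with time sharing, state that

$$
\mathcal R_1\subseteq\mathcal R\subseteq\mathcal R_{\rm out}. \tag{2}
$$

Later work has concentrated on evaluating these bounds.

- Pichler, Piantanida and Matz [2] improved the cardinality bounds. They also proved that $\mathcal R$ is the region for biclustering and for testing against independence with two-sided compression. In the latter problem, $\mathcal R_1$ is Han's 1987 bound [3] with time sharing.
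- Dikshtein, Ordentlich and Shamai [4] studied the optimization behind $\mathcal R_1$. They showed that Gaussian auxiliaries need not be optimal for Gaussian sources.
- Pichler [5] evaluated $\mathcal R_1$ for the doubly symmetric binary source.

To my knowledge, (2) remained the best pair of single-letter bounds, and it was open whether $\mathcal R_1=\mathcal R$ always holds.

## 2. New results

### An inner bound for general sources

Assume $I(X;Y)<\infty$. Let $\mathcal W$ be a finite set or a Euclidean space. Let $a(\cdot|x)$, $b(\cdot|y)$, $q_x(\cdot|v)$, $q_y(\cdot|u)$ be strictly positive probability densities on $\mathcal W$. Given $(X,Y)$, draw $U\sim a(\cdot|X)$ and $V\sim b(\cdot|Y)$ independently. Put

$$
\lambda=\log\frac{a(U|X)\,b(V|Y)}{a(V|X)\,b(U|Y)},\qquad
\imath_x=\log\frac{a(U|X)}{q_x(U|V)},\qquad
\imath_y=\log\frac{b(V|Y)}{q_y(V|U)},
$$

and assume these have finite variances. Their means are averages of relative entropies, so they are nonnegative.

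**Theorem 1.** Let $k\ge1$ and $\eta,p\in(0,1]$. Suppose $p\ge E(\lambda_1+\dots+\lambda_k)_+$, where the $\lambda_i$ are independent copies of $\lambda$. For $*\in\{x,y\}$ put

$$
\delta_*=\frac pk\log\frac{50}{\eta p}+(1+\eta)\Big[p\,E\imath_*+\big(\sqrt k\,E\lambda+\sqrt{\operatorname{Var}\lambda}\big)\sqrt{\operatorname{Var}\imath_*}\Big].
$$

Then $(R+\delta_x,R+\delta_y,R)\in\mathcal R$ whenever $0\le R\le I(U;X)-\delta_x$.

The condition on $p$ holds if $p\ge kE\lambda+\frac12\sqrt{k\operatorname{Var}\lambda}$. The bound can therefore be computed from one-letter means and variances.

### An outer bound for Gaussian sources

The *Gaussian source* is a pair of standard normal variables, jointly Gaussian with correlation $\cos\theta$, where $0<\theta<\pi/2$. Write

$$
L=I(X;Y)=\log(1/\sin\theta).
$$

**Theorem 2.** For the Gaussian source, let $(R_x,R_y,R_c)\in\mathcal R$ and $\delta=\frac12(R_x+R_y)-R_c$. Whenever $e^4\theta\le\beta\le1$,

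$$
\delta\ \ge\ \frac\theta2\,\sinh\Big(R_c-\frac{2\beta\delta}{\theta}\Big)\sqrt{\frac{\sin\beta}{\beta}\Big(\log\frac\beta\theta-4\Big)}.
$$

### Comparison of the bounds

Define the *overhead* at recognition rate $R$ by

$$
\delta(R)=\inf\{\tfrac12(R_x+R_y)-R:\ (R_x,R_y,R)\in\mathcal R\}.
$$

Define $\delta_k(R)$ and $\delta_{\rm out}(R)$ in the same way from $\mathcal R_k$ and $\mathcal R_{\rm out}$.

**Theorem 3.** The following hold for the Gaussian source.

(a) As $\Gamma:=L-R\to\infty$, uniformly in $R>0$,

$$
\frac12-o(1)\ \le\ \frac{\delta(R)}{\theta\,\sinh R\,\sqrt{\Gamma}}\ \le\ \sqrt{\frac8\pi}+o(1).
$$

(b) For fixed $R>0$ and $k\ge1$, $\ \delta_k(R)=\Theta(\theta L)$ as $\theta\to0$.

(c) For fixed $R>0$, $\ \delta_{\rm out}(R)\le(1+o(1))\,\theta\sinh R$ as $\theta\to0$.

Thus each bound in (2) misses the true overhead by an unbounded factor. Theorems 1 and 2 asymptotically agree within a factor of $3.2$.

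**Corollary 4.** For every $k$ there is a finite-alphabet source for which Theorem 1 gives a point outside $\mathcal R_k$, and

$$
\mathcal R_k\subsetneq\mathcal R\subsetneq\mathcal R_{\rm out}.
$$

By the equivalence in [2], Han's exponent for testing against independence with two-sided compression is therefore not optimal in general, even with time sharing.

We do not determine the exact constant in (a), or $\mathcal R$ for the doubly symmetric binary source.

**Ideas used from elsewhere.** The code in Theorem 1 uses the Poisson functional representation [6, 7]. It exploits the fact that correlated sampling of $k$ coordinates can fail with probability growing like $\sqrt k$, as in Raz [8] and Kindler, O'Donnell, Rao and Wigderson [9]. Shirani and Pradhan [10] found gains from finite-length quantizers in other network problems. Lemma 5 is an entropic version of the rotation argument of Kindler and O'Donnell [11]. The score process in Section 4 is Föllmer's drift (see [12]), and Lemma 6 rests on a form of Costa's concavity of entropy power [13].

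## 3. Proof of Theorem 1

Let $\Pi=\{(W_i,T_i)\}$ be a Poisson process on $\mathcal W^k\times(0,\infty)$ with intensity $dw\,dt$, independent of the source. Write $a(w)$ and $b(w)$ for the $k$-fold product densities given $X^k$ and $Y^k$. Write $q$ for the $k$-fold product of $q_y$. The two encoders output

$$
K=\arg\min_i \frac{T_i}{a(W_i)},\qquad K'=\arg\min_i\frac{T_i}{b(W_i)}.
$$

By the Poisson mapping theorem, the minimizers exist and are unique almost surely, and $W_K$ has density $a$ given $X^k$. We claim that

$$
H(K'|K,\Pi)\le k\delta_y,\qquad H(K|K',\Pi)\le k\delta_x. \tag{3}
$$

By symmetry it suffices to prove the first inequality.

Set $N=0$ if $K=K'$. Otherwise let $N\ge1$ be the rank of $K'$ among the indices $i\ne K$, ordered by increasing $T_i/q(W_i|W_K)$. Then $(\Pi,K,N)$ determines $K'$, so it suffices to bound $H(N)$.

Condition on the source and apply the two-point Mecke formula [14]. This formula computes an expected sum over ordered pairs of distinct points by inserting two points into $\Pi$ and integrating over their positions. Write the inserted points as $(w,t\,a(w))$ and $(w',t'b(w'))$. The volume element is $a(w)b(w')\,dw\,dw'\,dt\,dt'$.

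Put $\ell=\log(b/a)$. The inserted points are selected by the first and second encoder, respectively, exactly when

$$
\ell(w)<\log(t/t')<\ell(w')
$$

and no other point lies below the graph of $\max(ta,t'b)$. The last event has probability at most $e^{-m}$, where $m=\max(t,t')$. Given this event, the other points form a Poisson process of intensity at most $dw\,dt$. So the conditional mean of $N$ is at most $1+m\,b(w')/q(w'|w)$.

With $z=\log(t/t')$ we have $dt\,dt'=me^{-|z|}dm\,dz\le m\,dm\,dz$. The variable $z$ ranges over an interval of length $(\ell(w')-\ell(w))_+$. Also, $me^{-m}$ is a probability density with mean $2$. Applying Jensen's inequality and averaging over the source gives

$$
P(N\ge1)\le E\Lambda\le p,\qquad E[\log N;\,N\ge1]\le E[\Lambda\log(1+2e^{\Sigma})].
$$

Here $\Lambda=(\sum_i\lambda_i)_+$ and $\Sigma=\sum_i\imath_{y,i}$ are formed from $k$ independent copies of $(\lambda,\imath_y)$.

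We have $\log(1+2e^\Sigma)\le\log3+kE\imath_y+|\Sigma-E\Sigma|$. By Cauchy–Schwarz,

$$
E[\log N;\,N\ge1]\le p(\log3+kE\imath_y)+\big(kE\lambda+\sqrt{k\operatorname{Var}\lambda}\big)\sqrt{k\operatorname{Var}\imath_y}.
$$

Compare the law of $N$ given $N\ge1$ with the weights $j^{-1-\eta}$, whose sum is at most $2/\eta$. This gives

$$
H(N)\le p\log\frac ep+p\log\frac2\eta+(1+\eta)E[\log N;\,N\ge1]\le k\delta_y,
$$

where we used $2e\cdot3^{1+\eta}\le18e<50$. This proves (3).

Let $R^*=\frac1kI(K;K'|\Pi)\le I(X;Y)$. By (3),

$$
H(K|\Pi)\le k(R^*+\delta_x),\qquad H(K'|\Pi)\le k(R^*+\delta_y).
$$

Also $H(K|\Pi)\ge I(K,\Pi;X^k)\ge I(W_K;X^k)=kI(U;X)$. Hence $R^*\ge I(U;X)-\delta_x\ge R$.

For almost every value of $\Pi$, the encoders are deterministic maps of finite entropy. Truncating their ranges shows that (1) applies to them. Averaging over $\Pi$ in the closed convex set $\mathcal R$ gives $(R^*+\delta_x,R^*+\delta_y,R^*)\in\mathcal R$. Time sharing with the origin finishes the proof. ∎

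## 4. Proof of Theorem 2

In Sections 4 and 5, $X,Y\in\mathbb R^n$ denote blocks of the Gaussian source. Fix a finite-valued pair $U,V$ with $U-X-Y-V$, and discard symbols of probability zero. Put

$$
\Delta=I(U;X)+I(V;Y)-2I(U;V),\qquad D=\frac{\Delta}{2\theta}.
$$

### 4.1 Rotation

Let $X'$ be an independent copy of $X$, and let $X_\alpha=X\cos\alpha+X'\sin\alpha$. Apply the channel $P_{U|X}$ independently to $X_0$ and $X_\alpha$, with outputs $U$ and $\tilde U$. Define

$$
d(\alpha)=I(U;X)-I(U;\tilde U).
$$

**Lemma 5.** We have $d(0)\le\Delta$. For every positive multiple $\alpha$ of $2\theta$, we have $d(\alpha)\le D\alpha$.

*Proof.* Let $\Xi=(X,X')$. If $A,A',A''$ are conditionally independent given $\Xi$, then $I(A;\Xi|A')=I(A;\Xi)-I(A;A')$. Moreover,

$$
I(A;\Xi|A'')\le I(A;\Xi|A',A'')+I(A';\Xi|A'')\le I(A;\Xi|A')+I(A';\Xi|A'').
$$

Apply the channels of $U$ and $V$ alternately and independently to $X_0,X_\theta,\dots,X_{2j\theta}$. In this triangle inequality, every two consecutive steps cost $\Delta$. Hence $d(2j\theta)\le j\Delta$. The path $X_0,X_\theta,X_0$ gives $d(0)\le\Delta$. ∎

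### 4.2 Scores

Write $X=B_1$, where $B$ is a standard Brownian motion in $\mathbb R^n$ with filtration $\mathcal F_t$, and generate $U$ from $B_1$. For $0\le t<1$ define

$$
P_t(u|z)=E\,P_{U|X}(u|z+B_{1-t}),\qquad \psi_t=\nabla_z\log P_t(U|z)\big|_{z=B_t},
$$

$$
J(t)=E|\psi_t|^2,\qquad G(t)=\int_0^tJ^2,\qquad h(t)=I(U;X)-I(U;B_t).
$$

Each $P_t(u|\cdot)$ is positive and smooth, and solves the backward heat equation. By Hölder's inequality, for every $\epsilon>0$ each derivative of $P_t$ is $O(P_t^{1-\epsilon})$, uniformly in $z$ and locally uniformly in $t<1$. This justifies the differentiations below and shows that $J$ is $C^1$.

Itô's formula for $\sum_uP_t\log P_t$ gives

$$
I(U;B_t)=\tfrac12\int_0^tJ. \tag{4}
$$

For $t\le r<1$ we also have

$$
E[\psi_r|\mathcal F_r]=0,\qquad E\langle\psi_r,\psi_t\rangle=J(t),\qquad E\langle\psi_t,B_r-B_t\rangle=(r-t)J(t). \tag{5}
$$

The first identity follows from $\sum_u\nabla P_r(u|\cdot)=0$. The second holds because $\nabla P_t(u|B_t)$ is a martingale. The third is Gaussian integration by parts.

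In particular, $J(r)-J(t)=E|\psi_r-\psi_t|^2$, so $J$ is nondecreasing. By (4) and data processing,

$$
h(r)\ge\tfrac12\int_r^1J\ge\tfrac12(1-r)J(r). \tag{6}
$$

**Lemma 6.** For $0<r<1$, $\ G(r)\ge4n^2\sinh^2\big(I(U;B_r)/n\big)$.

*Proof.* By (5), $E\langle\psi_r-\psi_t,B_r-B_t\rangle=-(r-t)J(t)$. Cauchy–Schwarz gives $J(r)-J(t)\ge(r-t)J(t)^2/n$, so $J'\ge J^2/n$.

Hence $w(t)=\exp(-\frac1n\int_0^tJ)$ is positive, nonincreasing and concave. Both $-w'$ and $-w'/w^2$ are therefore nondecreasing. Chebyshev's integral inequality gives

$$
\frac{G(r)}{n^2}=\int_0^r(-w')\frac{-w'}{w^2}\ge\frac1r\,(1-w(r))\Big(\frac1{w(r)}-1\Big).
$$

Now use $r<1$ and $w(r)=e^{-2I(U;B_r)/n}$. ∎

The next lemma is the main step of the converse.

**Lemma 7.** If $0<\alpha<\pi/2$ and $r=\cos\alpha$, then

$$
h(r)\le d(\alpha)\qquad\text{and}\qquad G(r)\le4\,d(\alpha)J(r).
$$

*Proof.* Let the Brownian motion split at time $r$ into two independent continuations. The endpoints have correlation $r$, so they may be used to generate $U$ and $\tilde U$. These outputs are independent given $\mathcal F_r$. Therefore

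$$
d(\alpha)=h(r)+I(U;B_r|\tilde U). \tag{7}
$$

This proves the first claim.

For $t<r$, define the scores $\tilde\psi_t$ of $\tilde U$ and $\hat\psi_t$ of the pair $(U,\tilde U)$ in the same way as $\psi_t$. Summing the channel of the pair over $u$ gives $E\langle\hat\psi_t,\tilde\psi_t\rangle=J(t)$. Applying (4) to the pair and to $\tilde U$, we obtain

$$
I(U;B_r|\tilde U)=\frac12\int_0^rE|\hat\psi_t-\tilde\psi_t|^2dt\ge\frac18\int_0^rE|\psi_t-\tilde\psi_t|^2dt. \tag{8}
$$

The inequality uses the triangle inequality and the symmetry between $U$ and $\tilde U$.

Conditional independence gives $E[\psi_r|\mathcal F_r,\tilde U]=0$. Thus $E\langle\psi_r,\tilde\psi_t\rangle=0$ for all $t\le r$, and likewise with the two outputs exchanged. Together with (5), this gives

$$
E|\psi_r-\tilde\psi_r|^2=2J(r),\qquad E\langle\psi_r-\tilde\psi_r,\ \psi_t-\tilde\psi_t\rangle=2J(t).
$$

By Cauchy–Schwarz, $J(r)\,E|\psi_t-\tilde\psi_t|^2\ge2J(t)^2$. Integrate over $t$ and use (7) and (8). ∎

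### 4.3 Combining the scales

**Lemma 8.** If $e^4\theta\le\beta\le1$, then $h(\cos\beta)\le2D\beta$ and

$$
16D^2\ge G(\cos\beta)\,\frac{\sin\beta}\beta\Big(\log\frac\beta\theta-4\Big). \tag{9}
$$

*Proof.* Let $2\theta\le\alpha\le\beta$, and let $\alpha'$ be the least multiple of $2\theta$ with $\alpha'\ge\alpha$. Then $\alpha'\le\alpha+2\theta\le2\alpha$ and $\alpha'<\pi/2$. Put $r=\cos\alpha$ and $r'=\cos\alpha'$.

Lemmas 5 and 7 give $h(r)\le h(r')\le D\alpha'\le2D\alpha$. This proves the first claim.

Since $1-r\ge0.4\alpha^2$, inequality (6) gives $J(r)\le10D/\alpha$. Also $r-r'\le4\theta\alpha$. Using Lemmas 5 and 7 again,

$$
G(r)\le G(r')+(r-r')J(r)^2\le(4D\alpha'+40D\theta)J(r)\le4D(\alpha+12\theta)J(r).
$$

We may assume $G(\cos\beta)>0$, which forces $D>0$. Then

$$
\frac{d}{d\alpha}\,\frac1{G(\cos\alpha)}=\frac{J(r)^2\sin\alpha}{G(r)^2}\ge\frac{\sin\beta}{\beta}\cdot\frac{\alpha}{16D^2(\alpha+12\theta)^2}.
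$$

Integrate over $[2\theta,\beta]$ and use

$$
\int_{2\theta}^\beta\frac{\alpha\,d\alpha}{(\alpha+12\theta)^2}\ge\log\frac\beta{14\theta}-1\ge\log\frac\beta\theta-4.
$$

This gives (9). ∎

*Proof of Theorem 2.* By continuity, it suffices to treat a triple satisfying (1). Take $U=f(X)$ and $V=g(Y)$. Then $D\le n\delta/\theta$. By Lemma 8,

$$
I(U;B_{\cos\beta})\ge I(U;X)-2D\beta\ge n(R_c-2\beta\delta/\theta).
$$

Insert Lemma 6 into (9) and take square roots. ∎

## 5. Auxiliaries of bounded dimension

In bounded dimension, a small $\Delta$ forces the posterior densities of $X$ given $U$ to be nearly normalized indicators of sets. The boundaries of these sets contribute to $G$ at many scales. This gains a second factor $\sqrt L$ in the bound on $D$.

**Proposition 9.** Fix the dimension $n=k$ and a number $r_0>0$. There is $c>0$ such that, for all sufficiently small $\theta$, every finite-valued pair with $U-X-Y-V$ and $I:=I(U;V)\ge r_0$ satisfies

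$$
\Delta\ge c\,I\,\theta L.
$$

*Proof.* Constants depend only on $k$ and $r_0$, and all $o(1)$ terms are uniform over $U,V$. We may assume $\Delta\le I\theta L$. Since $I\le kL$,

$$
\Delta\le k\theta L^2,\qquad D\le kL^2/2. \tag{10}
$$

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^k$. Function norms are taken with respect to $\gamma$.

**Step 1: the posteriors are nearly flat.** Let $U'$ be a conditionally independent copy of $U$ given $X$. Let $f_u$ be the density of $X$ given $U=u$ with respect to $\gamma$. For a pair $(u,u')$ of positive probability, put

$$
Z=\int f_uf_{u'}\,d\gamma,\qquad f_{uu'}=\frac{f_uf_{u'}}Z,\qquad A=\{f_u>Z/2\},
$$

$$
\omega=\|f_{uu'}-f_u\|_1+\|f_{uu'}-f_{u'}\|_1.
$$

Here $f_{uu'}$ is the density of $X$ given $(U,U')=(u,u')$. We regard $Z,A,\omega$ as functions of $(U,U')$.

By Lemma 5, $I(U;X|U')=d(0)\le\Delta$. Since $Z=P(u,u')/(P(u)P(u'))$, this and Pinsker's inequality give

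$$
E\log Z=I(U;U')\ge I-\Delta,\qquad \varepsilon:=E\omega\le2\sqrt{2\Delta}=O(\sqrt\theta\,L). \tag{11}
$$

For numbers $a,b\ge0$ we have $a|b-1|+b|a-1|\ge\min(a,|a-1|)$, because $|b-1|+b\ge1$. Apply this with $a=f_u/Z$ and $b=f_{u'}/Z$, multiply by $Z$, and integrate. This gives the first of the following bounds:

$$
\|f_u-Z1_A\|_1\le\omega,\qquad\|f_{uu'}-Z1_A\|_1\le2\omega,\qquad Z\gamma(A)\le\min(2,1+\omega). \tag{12}
$$

The others follow from the triangle and Markov inequalities.

**Step 2: the sets $A$ have large boundaries.** For a fixed function $\phi$ and $0<\alpha\le\pi/2$, let

$$
\mathcal E_\alpha(\phi)=\tfrac12E(\phi(X_0)-\phi(X_\alpha))^2=E\operatorname{Var}(\phi(B_1)\mid B_{\cos\alpha}).
$$

This quadratic form is nondecreasing in $\alpha$ and is at most $\|\phi\|_2^2$. Define $\nu(\alpha)=E[Z\,\mathcal E_\alpha(1_A)]$, where the outer expectation is over $(U,U')$.

Fix $\sigma\in[\theta^{1/4},\theta^{1/8}]$ and put $\kappa=\nu(\sigma)/\sigma$. We will show that

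$$
\kappa\ge c_1I \tag{13}
$$

for a constant $c_1>0$, uniformly in $\sigma$.

For a fixed set $A$, we have $\mathcal E_\alpha(1_A)=P(X_0\in A,X_\alpha\notin A)$. A union bound along the rotation gives $\nu(\alpha)\le m\,\nu(\alpha/m)$ for every integer $m\ge1$. Taking $m=\lceil\alpha/\sigma\rceil$ yields $\nu(\alpha)\le\kappa(\sigma+\alpha)$.

Let $\mathsf K_\alpha(x,\cdot)$ be the density of $X_\alpha$ given $X_0=x$ with respect to $\gamma$. Explicitly,

$$
\mathsf K_\alpha(x,y)=\frac1{\sin^k\alpha}\exp\Big(\frac{|x|^2}2-\frac{|x-y\cos\alpha|^2}{2\sin^2\alpha}\Big)\le\frac{e^{|x|^2/2}}{\sin^k\alpha}. \tag{14}
$$

Put $Q_\alpha(x)=\int_A\mathsf K_\alpha(x,y)\,\gamma(dy)$. Then $\nu(\alpha)=E\int Z1_A(1-Q_\alpha)\,d\gamma$. By the second bound in (12),

$$
E[1-Q_\alpha(X)]\le\kappa(\sigma+\alpha)+2\varepsilon, \tag{15}
$$

where the expectation is over the joint law of $(U,U',X)$.

Let $M=|X|^2/2+\log4$ and $T=(k+1)L$. We bound the three terms in

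$$
E\log Z\le E\min\{(\log Z)_+,M\}+\int_0^TP(\log Z>M+s)\,ds+E(\log Z-T)_+. \tag{16}
$$

*First term.* We have $Q_{\pi/2}=\gamma(A)$, and (12) gives $1-\gamma(A)\ge(1-1/Z)_+-\omega$. So (15) yields $E(1-1/Z)_+\le3\kappa+3\varepsilon$. For $z\ge0$ we have $\min(z,M)\le(1+M)(1-e^{-z})$. By Cauchy–Schwarz, the first term is $O(\sqrt{\kappa+\varepsilon})$.

*Second term.* Choose $\alpha$ with $\sin\alpha=e^{-s/k}$, so that $\alpha\le\frac\pi2e^{-s/k}$. If $\log Z>M+s$, then (14) and $\gamma(A)\le2/Z$ give $Q_\alpha(X)\le\frac12$. By (15),

$$
P(\log Z>M+s)\le\kappa(2\sigma+\pi e^{-s/k})+4\varepsilon.
$$

Since $\sigma T\to0$ and $\varepsilon T\to0$, the second term is $O(\kappa)+o(1)$.

*Third term.* Write

$$
\log Z=\log\frac{P(U|Y)}{P(U)}+\log\frac{P(U|X)}{P(U|Y)}-\log\frac{P(U|X)}{P(U|U')}.
$$

The first logarithm equals $\log\int\mathsf K_\theta(Y,x)f_U(x)\,\gamma(dx)$. By (14) it is at most $kL+|Y|^2/2$.

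The other two logarithms are log-likelihood ratios with means $I(U;X|Y)\le\Delta$ and $I(U;X|U')\le\Delta$. The expected negative part of a log-likelihood ratio is at most the total variation distance. By Pinsker's inequality, each therefore has mean absolute value at most $\Delta+\sqrt{2\Delta}$. So the third term is at most $E(|Y|^2/2-L)_++o(1)=o(1)$.

Now (11) and (16) give $I\le C(\sqrt\kappa+\kappa)+o(1)$. For small $\theta$, either $C\kappa\ge I/4$ or $C^2\kappa\ge I^2/16\ge r_0I/16$. This proves (13).

**Step 3: summing over scales.** Relative entropy dominates $\sum_u(\sqrt{p_u}-\sqrt{q_u})^2$. Hence, with $r=\cos\sigma$,

$$
h(r)\ge\sum_uE\Big(\sqrt{P_{U|X}(u|B_1)}-\sqrt{P_r(u|B_r)}\Big)^2\ge E\,\mathcal E_\sigma(\sqrt{f_U})\ge\tfrac12\nu(\sigma)-\varepsilon.
$$

The last step uses $\|\sqrt{f_u}-\sqrt Z1_A\|_2^2\le\omega$, which follows from (12).

Take $\beta=\sqrt\theta$. Lemma 8 and (10) give $h(\cos\beta)\le kL^2\sqrt\theta$. Both this quantity and $\varepsilon$ are $o(\sigma)$. So (4) and (13) give

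$$
\int_{\cos\sigma}^{\cos\beta}J=2\big(h(\cos\sigma)-h(\cos\beta)\big)\ge\tfrac12c_1I\sigma
\qquad(\theta^{1/4}\le\sigma\le\theta^{1/8}).
$$

Let $F(y)=J(1-y)$ for $1-\cos\beta\le y\le1$, and let $F=0$ elsewhere. At $y=1-\cos\sigma\le\sigma^2/2$, the last display gives $(\int_0^yF)^2\ge c_1^2I^2y/2$. By Hardy's inequality,

$$
G(\cos\beta)=\int F^2\ge\frac14\int_0^\infty\Big(\frac1y\int_0^yF\Big)^2dy\ge\frac{c_1^2I^2}8\log\frac{1-\cos(\theta^{1/8})}{1-\cos(\theta^{1/4})}\ge c_2I^2L.
$$

Finally, (9) gives $D^2\ge c_3I^2L^2$. Since $\Delta=2\theta D$, the proposition follows. ∎

## 6. Proofs of Theorem 3 and Corollary 4

We return to scalar $X,Y$.

### Theorem 3(a), lower bound

Consider a triple in $\mathcal R$ with $R_c=R$. We may assume its overhead satisfies $\delta\le\theta\sinh R\sqrt\Gamma$.

Apply Theorem 2 with $\beta=e^{-R}/\Gamma$. Then $\beta\to0$ and $\log(\beta/\theta)\sim\Gamma$. For large $\Gamma$,

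$$
\frac{2\beta\delta}\theta\le\frac{2e^{-R}\sinh R}{\sqrt\Gamma}\le R.
$$

Since $\cosh\le e^R$ on $[0,R]$, we get $\sinh(R-2\beta\delta/\theta)\ge(1-2/\sqrt\Gamma)\sinh R$. The lower bound follows, uniformly in $R$.

### Theorem 3(a), upper bound

Fix $\eta\in(0,1]$ and put

$$
S=(1+\eta)(e^{2R}-1),\qquad s=\frac S{1+S},\qquad k=\lceil2\Gamma/s\rceil.
$$

In Theorem 1 take $U=X+N_1/\sqrt S$ and $V=Y+N_2/\sqrt S$, with independent standard normal noises. Let $q_x,q_y$ be the true conditional densities. All estimates below are uniform in $R$. Note that

$$
(1+S)\theta^2\asymp e^{-2\Gamma},\qquad kS\theta^2\asymp\Gamma e^{-2\Gamma}.
$$

Put $\xi=Y-X$, so that $E\xi^2=2(1-\cos\theta)<\theta^2$. Then

$$
\lambda=S(V-U)\xi=S\xi^2+\sqrt S\,\xi(N_2-N_1).
$$

Thus $E\lambda\le S\theta^2$ and $\operatorname{Var}\lambda=O(S\theta^2)$. Conditioning on $\xi_1,\dots,\xi_k$ and applying Jensen's inequality gives

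$$
E(\lambda_1+\dots+\lambda_k)_+\le p:=kS\theta^2+\theta\sqrt{kS/\pi}. \tag{17}
$$

Hence $p\sim\theta\sqrt{kS/\pi}\to0$ and $\log(1/p)\sim\Gamma$.

Each $\imath_*$ is the information density of a Gaussian channel with signal-to-noise ratio

$$
z=S\operatorname{Var}(Y|U)=s(1+S\sin^2\theta)\sim s.
$$

Its mean is $\frac12\log(1+z)\le z/2$, and its variance is $z/(1+z)\le z$. Substituting into Theorem 1,

$$
\delta_x=\delta_y\le(1+\eta+o(1))\,ps+O(\theta\sqrt{Ss})=(1+\eta+o(1))\,\theta\sqrt{2\Gamma Ss/\pi}.
$$

Since $\sqrt{Ss}=S/\sqrt{1+S}\le2(1+\eta)\sinh R$, this is at most

$$
((1+\eta)^2+o(1))\sqrt{8/\pi}\;\theta\sinh R\sqrt\Gamma.
$$

In particular, $\delta_x=o(1-e^{-2R})$. On the other hand,

$$
I(U;X)-R=\tfrac12\log\big(1+\eta(1-e^{-2R})\big)\ge\tfrac\eta4(1-e^{-2R}).
$$

So $R<I(U;X)-\delta_x$ for large $\Gamma$, and Theorem 1 applies. Let $\eta\to0$.

### Theorem 3(b)

Apply Proposition 9 with $r_0=kR/2$. Since $\Delta\ge0$ always, every finite-valued chain $U-X^k-Y^k-V$ satisfies

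$$
I(U;X^k)+I(V;Y^k)-2I(U;V)\ge c\,\theta L\,\big(I(U;V)-kR/2\big).
$$

This inequality is linear in the three informations, so it passes to the closed convex hull:

$$
R_x+R_y-2R_c\ge c\,\theta L\,(R_c-R/2)\qquad\text{on }\mathcal R_k.
$$

Thus $\delta_k(R)\ge cR\theta L/4$.

For the upper bound, fix an integer $m>e^R$. Let $U,V$ be the quantizations of $X,Y$ into the same $m$ equiprobable intervals. Then $P(U\ne V)=O(\theta)$, and Fano's inequality gives $H(U|V)+H(V|U)=O(\theta L)$. For small $\theta$ we have $I(U;V)>R$. Time sharing with the origin gives $\delta_k(R)\le\delta_1(R)=O(\theta L)$.

### Theorem 3(c)

We use the correlated Gaussian auxiliaries of [1]. Fix $\eta>0$ and define $S$ by

$$
\tfrac12\log(1+S)=R+(1+\eta)\theta\sinh R.
$$

Take $U=X+N_1/\sqrt S$ and $V=Y+N_2/\sqrt S$. Now let $(N_1,N_2)$ be a standard normal pair with correlation $c=1-\theta e^R$, independent of $(X,Y)$. Both $U-X-Y$ and $X-Y-V$ hold, and $I(U;X)=I(V;Y)=\frac12\log(1+S)$.

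In sum and difference coordinates,

$$
I(UV;XY)=\tfrac12\log\Big(1+S\frac{1+\cos\theta}{1+c}\Big)+\tfrac12\log\Big(1+S\frac{1-\cos\theta}{1-c}\Big).
$$

Therefore

$$
I(UV;XY)-I(U;X)\le\frac{S}{2(1+S)}\cdot\frac{1-c}{1+c}+\frac{S\theta^2}{4(1-c)}=(1+o(1))\,\theta\sinh R.
$$

For small $\theta$, it follows that $I(U;X)+I(V;Y)-I(UV;XY)>R$. Hence $\delta_{\rm out}(R)\le(1+\eta)\theta\sinh R$. ∎

### Proof of Corollary 4

Fix $k$ and take $R=1$. By Theorem 3, we can fix $\theta$ so small that both of the following hold for the Gaussian source:

- The construction in (a) has overhead strictly below $\delta_k(1)$.
- The construction in (c) has overhead strictly below $\delta(1)$.

Obtain $X^{(m)},Y^{(m)}$ by rounding $X,Y$ toward zero to multiples of $1/m$ and clipping to $[-m,m]$. Any encoder or test channel for this finite source is also one for the Gaussian source. So its regions $\mathcal R_k$ and $\mathcal R$ lie inside the corresponding Gaussian regions.

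Apply both constructions to $(X^{(m)},Y^{(m)})$, keeping the noises, the densities $q_x,q_y$ and all parameters unchanged. The required Markov chains still hold exactly.

The variables $\lambda,\imath_x,\imath_y$ are polynomials in the source and the noises. Their means and variances therefore converge as $m\to\infty$, by dominated convergence. Inequality (17) holds for large $m$, because it used only $E\xi^2<\theta^2$.

The mutual informations also converge. Indeed, mutual information across nondegenerate additive Gaussian noise is continuous under $L^2$ convergence of the input. This follows from lower semicontinuity of relative entropy, applied both to the mutual information and to the divergence of the output from a fixed Gaussian law.

All the strict inequalities above thus persist for large $m$. For such $m$, Theorem 1 gives a point of $\mathcal R\setminus\mathcal R_k$, and the construction in (c) gives a point of $\mathcal R_{\rm out}\setminus\mathcal R$. The inclusions themselves follow from (2), applied to the source and to its $k$-blocks. ∎

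## References

1. M. B. Westover and J. A. O'Sullivan, "Achievable rates for pattern recognition," arXiv:cs/0509022; *IEEE Trans. Inf. Theory* 54 (2008), 299–320.
2. G. Pichler, P. Piantanida and G. Matz, "Distributed information-theoretic clustering," *Information and Inference* (2022); arXiv:1602.04605.
3. T. S. Han, "Hypothesis testing with multiterminal data compression," *IEEE Trans. Inf. Theory* 33 (1987).
4. M. Dikshtein, O. Ordentlich and S. Shamai, "The double-sided information bottleneck function," *Entropy* 24 (2022), 1321.
5. G. Pichler, "Three conjectures on binary channels for the doubly symmetric binary source," arXiv:2609.27991 (2026).
6. C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory* 64 (2018).
7. C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," *IEEE Trans. Inf. Theory* 67 (2021).
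8. R. Raz, "A counterexample to strong parallel repetition," *SIAM J. Comput.* 40 (2011).
9. G. Kindler, R. O'Donnell, A. Rao and A. Wigderson, "Spherical cubes and rounding in high dimensions," *Proc. FOCS* (2008).
10. F. Shirani and S. S. Pradhan, "On the sub-optimality of single-letter coding over networks," *IEEE Trans. Inf. Theory* 65 (2019).
11. G. Kindler and R. O'Donnell, "Gaussian noise sensitivity and Fourier tails," *Proc. CCC* (2012).
12. J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. H. Poincaré Probab. Statist.* 49 (2013).
13. M. H. M. Costa, "A new entropy power inequality," *IEEE Trans. Inf. Theory* 31 (1985).
14. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017), Chapter 4.
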